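\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\large\bf Three-gluon exchange and the small $x$ behaviour of $g_1$}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spin dependent structure function $g_1$ is generally taken to be suppressed by one power of $x$ relative to $F_1$, its small $x$ limit being fixed by the terms $\as^n\ln^{2n}(1/x)$. We show that this is not so in the singlet channel. Three reggeized gluons in the colour state $f^{abc}$ transmit helicity without power suppression. Their coupling to a polarized quark is calculated and found to be a sum of terms of one sign. It follows that they couple to the photon whenever some quark is massive. For a virtual photon target, $g_1$ then contains a non-zero term proportional to $\as^8/x$. The leading logarithmic corrections are summed to all orders. For equal virtualities the result is strictly negative and has intercept $1-O(\as)$. At weak coupling it dominates the double logarithmic series, whose intercept is $O(\sqrt{\as})$.
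\end{abstract}

Perturbative predictions for $g_1(x,Q^2)$ at small $x$ rest on the summation of double logarithms \cite{KL}. The review \cite{KW} treated the non-singlet part by means of a quark ladder, obtained the power $x^{-\bar\omega}$ with $\bar\omega=2\sqrt{2\as/3\pi}$, and anticipated a stronger effect in the singlet channel. Bartels, Ermolaev and Ryskin \cite{BER} found for the singlet
\begin{equation}
g_1\sim x^{-\omega_s},\qquad \omega_s=z_s\sqrt{\ab/2},\qquad \ab=\frac{N_c\as}{\pi},
\label{dl}
\end{equation}
with $z_s=3.45$ for four flavours. The problem was later reformulated in terms of polarized Wilson lines \cite{KPS}, and the new equations were solved exactly \cite{BK}. At large $N_c$ they give $z_s=3.66074$, against $3.66394$ from ref.~\cite{BER}. Running coupling \cite{EGT} and saturation \cite{ROA} have also been included.

All this work starts from the premise that helicity is carried only by exchanges which are suppressed by a power of the energy (see \cite{REV} for current accounts). The exponent of $g_1$ then tends to zero with $\as$, while that of $F_1$ tends to one.

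We show that the premise fails. The eikonal interaction does not feel the helicity of a parton. It does, however, measure colour, and in a state of four partons the colour is correlated with the helicity of the parent particle. With $Y=\ln(1/x)$, the resulting contribution is
\begin{equation}
x\,g_1(x,Q^2)=-\frac{4\pi^2\as^3\,Q^2}{3\alpha N_c(N_c^2-1)}\,
\langle\Phi_\gamma|\,H e^{-HY}\,|\Phi_T\rangle
\label{main}
\end{equation}
in the leading logarithmic approximation. Here $H$ is the Hamiltonian of three reggeized gluons, and $\Phi_\gamma$, $\Phi_T$ are the impact factors of the photon and of the target. If at least one quark is massive, the following statements hold.
\begin{enumerate}
\item[(i)] $\Phi_\gamma$ is non-zero at order $\alpha\as^2$ for every $Q^2>0$, with at most one exception.
\item[(ii)] Let the target be a photon of the same, non-exceptional, virtuality. Then (\ref{main}) is strictly negative for all $Y\ge0$. In particular $g_1$ has a non-zero term $\alpha\as^8/x$.
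\item[(iii)] For this target (\ref{main}) gives
\begin{equation}
g_1=-x^{-1+\epsilon\ab+o(1)}\qquad(x\to0),
\label{int}
\end{equation}
where $\epsilon\ge0$ is finite and does not depend on $\as$.
\end{enumerate}
Thus (\ref{dl}) is not the leading small $x$ behaviour of $g_1$ at weak coupling.

Some of the ingredients have a history. White \cite{WHITE} discussed the three-reggeon state with colour $f^{abc}$, odd signature and $C=+1$. The $C$-even solutions of the three-gluon equation are known, and are usually regarded as contributions to the pomeron \cite{EWERZ,KOT}. An $f_1$ trajectory with intercept near one was postulated on phenomenological grounds in \cite{KOCH}. A behaviour $1/(x\ln^2x)$ from two-pomeron exchange was considered in \cite{CR} and has been disputed \cite{BAD}. Eikonal spin effects are known for transverse polarization \cite{SDO} and for the helicity correlation of two gluons \cite{BENIC}. Cubic colour correlators in the proton were studied in \cite{DMV}. We know of no earlier derivation of (i)--(iii).

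In sec.~2 we identify the exchange and derive (\ref{main}). Sec.~3 contains the calculation of its coupling to a quark, and sec.~4 extends this to the photon and the nucleon. The energy dependence is obtained in sec.~5. Sec.~6 lists the conclusions and what remains open.

\section*{2. Helicity dependence at leading power}

We use the standard factorization of high energy amplitudes into Wilson lines \cite{BAL,SCH}. At leading power, a photon of helicity $\lambda=\pm$ is represented in forward scattering by
\begin{equation}
S_\lambda[V]=\sum_{\rm Fock}\int\psi_\lambda^\dagger\prod_iV_i(r_i)\,\psi_\lambda,
\qquad V_i(r)=e^{igW^a(r)T_i^a}.
\label{S}
\end{equation}
Here $\psi_\lambda$ is the light-front wave function, $r_i$ and $T^a_i$ are the transverse position and colour charge of parton $i$, and $W$ is the reggeized gluon field.

Charge conjugation gives $S_\lambda[V^*]=S_\lambda[V]$. Crossing $s\leftrightarrow u$ reverses the photon helicity and replaces $V$ by $V^\dagger$, i.e.\ $W$ by $-W$ \cite{SCH}. Hence $\Delta S=(S_+-S_-)/2$ is odd in $W$, and
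\begin{equation}
\Delta S[V^T]=-\Delta S[V].
\label{rule}
\end{equation}
A dipole $\tr(V(r_i)V^\dagger(r_j))$ is invariant under $V\to V^T$. The Fock states $q\bar q$ and $q\bar qg$ produce only dipoles and their products, so they drop out of $\Delta S$. This is why no leading power term is seen in the dipole picture, even at next-to-leading order. Four-parton states produce a quadrupole $\tr(VV^\dagger VV^\dagger)$, which is not invariant. They first occur at order $\alpha\as^2$.

The lowest colour singlet which is odd in $W$ and obeys (\ref{rule}) is $f^{abc}W^aW^bW^c$, and the next has five fields. Two-pomeron exchange is excluded. By (\ref{S}), the coefficient of the cubic term is proportional to
\begin{equation}
\rho(r_1,r_2,r_3)=\Big\langle\sum_{i,j,k}f^{abc}T_i^aT_j^bT_k^c\,
\delta(r_1-\hat r_i)\delta(r_2-\hat r_j)\delta(r_3-\hat r_k)\Big\rangle .
\label{rho}
\end{equation}
The sum runs over distinct partons. The average is taken in the state of positive helicity and integrated over the position of the particle. The function $\rho$ is real and totally antisymmetric. A reflection of the transverse plane reverses the helicity, and so changes the sign of $\rho$.

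The impact factor $\Phi(k_1,k_2,k_3)$, with $\sum k_i=0$, is the Fourier transform of $\rho$ with respect to $r_1-r_3$ and $r_2-r_3$. We put
\begin{equation}
\langle\Phi|\Phi'\rangle=\int\frac{d^2k_1d^2k_2}{(2\pi)^4}\,
\frac{\Phi^*\,\Phi'}{k_1^2k_2^2k_3^2}.
\label{norm}
\end{equation}
At order $\alpha\as^2$, $\Phi_\gamma$ needs no ultraviolet or rapidity subtraction, because a divergence would be proportional to a lower order term of $\Delta S$ and there is none. As usual for a colourless particle, it vanishes as a power when one momentum tends to zero, and quadratically (up to logarithms) when all do. It grows at most logarithmically at large momenta. The integral (\ref{norm}) therefore converges, also with extra logarithms inserted.

Two systems of colour charges scatter with the eikonal phase $-g^2\sum T_i\cdot T_j\,G(r_i-r_j)$, where $G$ is the Fourier transform of $1/k^2$. The $f^{abc}$ part of each cubic correlator is $f^{abc}\rho/[N_c(N_c^2-1)]$. The third order term of the exponential thus gives the real forward amplitude
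\begin{equation}
\pm2s\kappa\,\langle\Phi_\gamma|\Phi_T\rangle,\qquad
\kappa=\frac{g^6}{3!\,N_c(N_c^2-1)} .
\label{born}
\end{equation}
The upper sign applies to parallel spins and the lower to antiparallel spins. Indeed, the mirror reflection which reverses the collision axis changes neither $J_z$ nor the transverse positions. Particles with equal $J_z$ moving in opposite directions therefore have the same $\rho$.

In the leading logarithmic approximation the number of $W$ fields is conserved, and three of them evolve by the Bartels--Kwieci\'nski--Prasza\l owicz equation \cite{BKP,SCH}. In a colour singlet each pair has $T_i\cdot T_j=-N_c/2$, so that
\begin{equation}
H=\tfrac12\,(h_{12}+h_{23}+h_{31}),
\label{H}
\end{equation}
where $h_{ij}$ is the non-forward BFKL Hamiltonian, of order $\ab$. Let $\Delta M$ be half the difference of the antiparallel and parallel amplitudes. It is odd under crossing, so it equals $s$ times a real function of $Y-i\pi/2$ \cite{CGV}:
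\begin{equation}
\Delta M=-2s\kappa\,\langle\Phi_\gamma|e^{-H(Y-i\pi/2)}|\Phi_T\rangle .
\end{equation}
To leading logarithmic accuracy the optical theorem then gives
\begin{equation}
\Delta\sigma=\frac{\Imag\Delta M}{s}=-\pi\kappa\,\langle\Phi_\gamma|He^{-HY}|\Phi_T\rangle .
\label{dsig}
\end{equation}
At small $x$ one has $\Delta\sigma=8\pi^2\alpha\,xg_1/Q^2$, and eq.~(\ref{main}) follows.

For a photon target, (\ref{dsig}) is the complete series $\alpha^2\as^8(\as Y)^n$ at leading power. Corrections to $H$ or $\Phi$ cost one more power of $\as$, and the exchange of five gluons costs at least two. It remains to show that the series is not zero.

\section*{3. The three-gluon correlator of a polarized quark}

We first calculate (\ref{rho}) for a massless quark of positive helicity, averaged over colour. It arises at order $\as^2$ from the three-parton states. Their wave functions have been given in other forms in \cite{IM}; we derive the form needed here.

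Transverse vectors are written as complex numbers. The momentum fractions obey $z_1+z_2+z_3=1$, and we put $z_{ij}=z_i+z_j$, $Z=z_1z_2z_3$, $r_{ij}=r_i-r_j$ and $b_i=r_i-\sum_jz_jr_j$. The triangle is described by
\begin{equation}
d_1=|r_{23}|^2,\quad d_2=|r_{31}|^2,\quad d_3=|r_{12}|^2,\quad
{\cal A}=\Imag(\bar r_{23}r_{31}),
\end{equation}
where ${\cal A}$ is twice its oriented area. We also define
\begin{equation}
D=z_2z_3d_1+z_3z_1d_2+z_1z_2d_3,\qquad \xi=r_{13}/r_{23},
\end{equation}
so that $|\xi|^2=d_2/d_1$, $|1-\xi|^2=d_3/d_1$ and $\Imag\xi=-{\cal A}/d_1$.

We use light-front perturbation theory \cite{LB}, with a factor $z^{-1/2}$ for each leg included in the vertices. For a splitting $p\to ij$ let $w=k_j/z_j-k_i/z_i$, and let $(T^a)_{bc}=-if^{abc}$. The vertices are $\sqrt2\,g$ times
\begin{equation}
\begin{array}{ll}
q_+\to q_+g_+,\ q_+g_-: & t^{a_j}z_j^{-1/2}\,\{\bar w,\ z_iw/z_p\},\\[2pt]
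g_+\to g_+g_+,\ g_+g_-,\ g_-g_+: &
(T^{a_j})_{a_ia_p}(z_pz_iz_j)^{-1/2}\,\{z_p\bar w,\ z_i^2w/z_p,\ z_j^2w/z_p\},\\[2pt]
g_+,\ g_-\to q_+\bar q_-: & t^{a_p}z_p^{-3/2}\,\{-z_iw,\ z_j\bar w\}.
\end{array}
\label{vert}
\end{equation}
For $g_-\to gg$ one reverses all helicities and interchanges $w$ and $\bar w$. The instantaneous vertices are
\begin{equation}
\frac{2g^2\,t^{a_2}t^{a_1}}{z_{23}\sqrt{z_1z_2}},\qquad
\frac{2g^2\,[t^{a_1},t^{a_2}]\,(z_2-z_1)}{z_{12}^2\sqrt{z_1z_2}},\qquad
\frac{4g^2\,t^a\otimes t^a}{z_{23}^2}.
\label{inst}
\end{equation}
The first two describe quark and gluon exchange in $q_+\to g_+(1)\,g_-(2)\,q_+(3)$. The third describes $q\to q(1)\,q(2)\,\bar q(3)$.

Suppose the first splitting produces a parton $l$ and the parent of the pair $ij$. Let $u$ be the variable $w$ of this first splitting, and put $\mu_1=z_lz_{ij}$, $\mu_2=z_iz_j/z_{ij}$. Each channel contributes
\[
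\frac{V_2(w)V_1(u)}{E_1E}-\frac{V_{\rm inst}}{E},\qquad
E_1=\mu_1|u|^2,\quad E=E_1+\mu_2|w|^2,
\]
to the wave function. Let $R$ and $r$ be the separations corresponding to $u$ and $w$, with the pair placed at its centre of momentum. In every channel $\mu_1\mu_2=Z$ and $\mu_1|R|^2+\mu_2|r|^2=D$. Exponentiating the denominators gives the Fourier transforms
\begin{align}
\frac1E&\ \to\ \frac{Z}{4\pi^2D},\nonumber\\
\frac{u^mw^n}{E_1E}&\ \to\ -\frac{ZR^mr^n}{4\pi^2}\int_{0<y_1<y_2}\!\!dy_1dy_2\,
e^{-y_1\mu_1|R|^2-y_2\mu_2|r|^2}
=-\frac{Z}{4\pi^2D}\,\frac{R^mr^n}{\mu_2|r|^2}.
\end{align}
Consequently
\begin{equation}
\psi=-\frac{Z\,{\cal N}}{4\pi^2D},\qquad
{\cal N}=\sum_{\rm channels}\Big[V_2\Big(\frac1{\mu_2\bar r}\Big)V_1(R)+V_{\rm inst}\Big].
\label{psi}
\end{equation}
Probabilities are obtained with the measure $dz_1dz_2\,d^2r_{13}\,d^2r_{23}/(4\pi)^2$.

For two gluons, labelled 1 and 2, eqs.~(\ref{vert})--(\ref{psi}) give
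\begin{equation}
{\cal N}=\frac{2g^2}{\sqrt{z_1z_2}}
\left[t^{a_2}t^{a_1}(A_1-B)+t^{a_1}t^{a_2}(A_2+B)\right].
\end{equation}
In $A_i$ the quark emits gluon $i$ first, and $B$ contains the intermediate gluon. For gluon helicities $(+,+)$,
\begin{equation}
A_1=\frac{\bar b_1}{z_2z_3r_{23}},\qquad
A_2=\frac{\bar b_2}{z_1z_3r_{13}},\qquad
B=\frac{\bar b_3}{z_1z_2r_{12}} .
\label{pp}
\end{equation}
For $(-,-)$ one takes $z_3$ times the complex conjugates. For $(+,-)$, including the instantaneous terms,
\begin{equation}
\begin{gathered}
A_1=\frac{\bar\xi}{z_2},\qquad
A_2=\frac{z_{13}}{z_1z_3}\Big(\frac{z_{13}}{\xi}-z_1\Big),\\
B=\frac1{z_{12}}\Big[\frac{z_1\bar\xi}{z_2(1-\bar\xi)}+\frac{z_2z_3}{z_1(1-\xi)}+z_2\Big].
\end{gathered}
\label{pm}
\end{equation}
The case $(-,+)$ follows from Bose symmetry.

The state $qq\bar q$ has two colour structures only when the quarks, labelled 1 and 2, have the same flavour and helicity. Then
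\begin{equation}
{\cal N}=2g^2(C_1n_1-C_2n_2),\qquad
n_1=\frac1{z_{23}}\Big[\frac{1-\bar\xi}{z_3}+\frac{z_1\xi}{z_2}+1\Big].
\label{qq}
\end{equation}
Here $C_1=t^a_{i_1i_0}t^a_{i_2i_3}$, with $i_0$ the colour of the parent, and $C_2,n_2$ follow from $1\leftrightarrow2$.

We need the matrix elements of $X=f^{abc}T_1^aT_2^bT_3^c$. Between these colour tensors they are imaginary. Since $X$ is hermitian, the diagonal elements vanish and only interference terms survive. The Fierz identity gives, after averaging over the colour of the parent,
\begin{align}
\langle t^{a_1}t^{a_2}|X|t^{a_2}t^{a_1}\rangle
&=\frac{f^{abc}}{N_c}\tr\big(t^{a_2}t^{a_1}t^c[t^b,t^{a_2}][t^a,t^{a_1}]\big)
=\frac{i(N_c^2-1)}8,\nonumber\\
\langle C_1|X|C_2\rangle&=-\frac{i(N_c^2-1)}{8}\,\frac{C_F}{N_c}.
\label{col}
\end{align}
The relevant kinematic factors are therefore
\[
I=\Imag[(\bar A_2+\bar B)(A_1-B)],\qquad I_q=\Imag(\bar n_1n_2).
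\]

For $(+,+)$ put $p_i=z_i\bar b_i/r_{jk}$, with $(ijk)$ cyclic. Eq.~(\ref{pp}) gives $Z^2I=\Imag(\bar p_1p_2+\bar p_2p_3+\bar p_3p_1)$. In vector notation, $b_1\times b_2=z_3{\cal A}$ and $b_1\cdot b_2+z_3\,r_{23}\cdot r_{31}=-D$. Hence $\Imag(\bar p_1p_2)=z_1z_2{\cal A}D/(d_1d_2)$, and the cyclic sum is
\begin{equation}
Z^2I_{++}=\frac{{\cal A}D^2}{d_1d_2d_3},\qquad I_{--}=-z_3^2I_{++}.
\label{Ipp}
\end{equation}
For $(+,-)$ write $I=\Imag(\bar A_2A_1)+\Imag[\bar B(A_1+A_2)]$. Eq.~(\ref{pm}) gives
\begin{align}
\frac{z_{12}I_{+-}}{\Imag\xi}
&=\frac{z_1}{z_2z_3}+\frac{z_1d_2}{z_2^2d_3}
+\Big(\frac1{z_2}-\frac{z_{13}^2}{z_1}\Big)\frac{d_1}{d_3}
-\frac{z_2z_{13}^2d_1^2}{z_1^2d_2d_3}-\frac{z_2z_{13}^2d_1}{z_1z_3d_2}\nonumber\\
&=\frac{D}{z_3d_2d_3}\Big(\frac{d_2}{z_2^2}-\frac{z_{13}^2d_1}{z_1^2}\Big).
\label{Ipm}
\end{align}
The interchange $1\leftrightarrow2$ reverses the signs of both $I$ and ${\cal A}$, and yields $I_{-+}$. With $\varphi(z)=z^2(2-z)$, the four helicity states add up to
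\begin{equation}
\frac{Z^2}{D^2}\sum I=\frac{\cal A}{d_1d_2d_3}\,
\frac{\varphi(z_{12})D-z_2z_3\varphi(z_2)d_1-z_1z_3\varphi(z_1)d_2}{z_{12}D}.
\label{Igg}
\end{equation}
This vanishes at $z_1=0$ and at $z_2=0$, so the soft gluon singularities cancel, as sec.~2 requires. Similarly, (\ref{qq}) gives
\begin{equation}
z_{13}z_{23}I_q=-\Imag\xi\;\frac{1-z_3^2}{z_3^2d_2}
\Big(\frac{z_3d_1}{z_1}+\frac{z_3d_2}{z_2}+d_3\Big)
=\frac{{\cal A}\,(1-z_3^2)\,D}{z_1z_2z_3^2\,d_1d_2}.
\label{Iqq}
\end{equation}

The six assignments of partons to the points in (\ref{rho}), with the factor $1/2$ for identical particles, leave a cyclic sum. Collecting (\ref{psi}), (\ref{col}), (\ref{Igg}) and (\ref{Iqq}), we obtain
\begin{equation}
\rho_q=-\frac{\as^2(N_c^2-1)}{16\pi^4}\,\frac{\cal A}{d_1d_2d_3}\,
\big[F(d_1,d_2,d_3)+F(d_2,d_3,d_1)+F(d_3,d_1,d_2)\big],
\label{rhoq}
\end{equation}
where
\begin{align}
F=\int\frac{dz_1dz_2}{z_{12}D}\Big\{&\varphi(z_{12})\,d_3
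\Big(1+\frac{C_F}{N_c}\frac{z_1z_2}{z_{13}z_{23}}\Big)\nonumber\\
&+z_3d_1\frac{\varphi(z_{12})-\varphi(z_2)}{z_1}
+z_3d_2\frac{\varphi(z_{12})-\varphi(z_1)}{z_2}\Big\}
\label{F}
\end{align}
and the integral runs over $z_1,z_2>0$, $z_{12}<1$. It converges, since the curly bracket is $O(z_{12})$ and $D$ vanishes only at the corners of this region, and there linearly.

The function $\varphi$ increases on $[0,1]$, so every term in (\ref{F}) is positive. Hence {\it $\rho_q$ is non-zero for every non-degenerate triangle}, and its sign is fixed by the orientation of the triangle.

Reversing the helicity conjugates the kinematic factors and changes the sign of (\ref{rhoq}). An antiquark gives the same result as a quark of equal helicity, because $f^{abc}W^aW^bW^c$ is $C$-even.

\section*{4. The coupling to the photon and to the nucleon}

We now show that $\rho_q$ can be read off from the photon correlator $\rho_\gamma$ at short distances. Let three of the four partons form a triangle of fixed shape and of size $\ell\ll1/Q,\,1/m_f$, where $m_f$ are the quark masses. The fourth lies at a distance $b$, which is integrated over. We keep the terms of order $\ell^{-4}$.

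For $b\lesssim\ell$ all energy denominators are of order $1/\ell^2$. At leading power this region depends neither on $Q^2$ nor on the masses.

For $b\gg\ell$ the three partons must descend from a single parent. Otherwise two independently produced partons would have to meet within a distance $\ell$, or a small colourless system would have to radiate to the distance $b$. Both possibilities cost a power of $\ell/b$. At this order the parent is the quark or the antiquark of the original pair. The last two energy denominators are dominated by the internal momenta of the cluster, so the wave function is the product of the $q\bar q$ wave function and (\ref{psi}). The spectator averages over the colour of the parent. By boost invariance, (\ref{rhoq}) does not depend on the momentum fraction of the parent.

The second region therefore contributes $\rho_q$ times the mean value of $\sigma_q+\sigma_{\bar q}$, where $\sigma=\pm1$ is the sign of the helicity. Pairs with opposite helicities cancel. For a photon of positive helicity the remaining component has $\sigma_q=\sigma_{\bar q}=+1$, with the probability density \cite{NZ}
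\begin{equation}
\frac{dP}{dz\,d^2b}=\frac{N_c\alpha e_f^2}{2\pi^2}\,m_f^2\,K_0^2(\varepsilon_fb),
\qquad\varepsilon_f^2=m_f^2+z(1-z)Q^2 .
\end{equation}
Using $\int d^2b\,K_0^2(\varepsilon b)=\pi/\varepsilon^2$, we find for any two virtualities
\begin{equation}
\rho_\gamma(Q^2)-\rho_\gamma(Q'^2)=\big[\Sigma_\gamma(Q^2)-\Sigma_\gamma(Q'^2)\big]\rho_q+o(\ell^{-4}),
\label{ope}
\end{equation}
\begin{equation}
\Sigma_\gamma(Q^2)=\frac{N_c\alpha}{\pi}\sum_fe_f^2\int_0^1dz\,\frac{m_f^2}{m_f^2+z(1-z)Q^2}.
\end{equation}
The region $b\lesssim\ell$ has cancelled in the difference, so we do not need to calculate it.

If some $m_f\ne0$, the function $\Sigma_\gamma$ is strictly decreasing. Since $\rho_q\neq0$, the right hand side of (\ref{ope}) is then non-zero whenever $Q^2\ne Q'^2$. Thus $\rho_\gamma$, and with it $\Phi_\gamma$, cannot vanish identically at two different virtualities. This establishes statement (i).

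The same factorization applies to the nucleon. At short distances its correlator is, to leading order,
\begin{equation}
\rho_N=\Delta\Sigma\,\rho_q+\Delta G(\mu^2)\,\rho_g,\qquad\mu\sim1/\ell .
\label{nuc}
\end{equation}
Here $\Delta\Sigma$ and $\Delta G$ are the first moments of the helicity distributions, and $\rho_g$ is the analogue of (\ref{rhoq}) for a gluon. At leading order $\Delta\Sigma$ is constant and \cite{AP}
\[
\frac{d\Delta G}{d\ln\mu^2}=\frac{\as}{4\pi}\,(3C_F\Delta\Sigma+\beta_0\Delta G),
\qquad \beta_0=\tfrac{11}3N_c-\tfrac23n_f .
\]
If (\ref{nuc}) vanished at two scales with different $\Delta G$, we would have $\rho_g=0$ and then $\Delta\Sigma\rho_q=0$. The nucleon impact factor is therefore non-zero if $\Delta\Sigma\ne0$ and $3C_F\Delta\Sigma+\beta_0\Delta G\neq0$. Both conditions hold when $\Delta\Sigma>0$ and $\Delta G\ge0$.

\section*{5. The small $x$ behaviour of $g_1$}

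A non-zero impact factor is not yet sufficient. A state annihilated by $H$ would give the real amplitude (\ref{born}) but no contribution to $g_1$. We now exclude this possibility.

We use Lipatov's solution of the non-forward BFKL equation \cite{LIP}. At fixed $k_1+k_2\ne0$, the operator $h_{12}$ is self-adjoint with respect to the weight in (\ref{norm}). It has a complete set of continuum eigenfunctions, labelled by an integer $n$ and a real number $\nu$. They acquire the factor $(-1)^n$ when the two gluons are interchanged. With $a=(|n|+1)/2$, the eigenvalues are
\begin{equation}
2\ab\big[{\rm Re}\,\Psi(a+i\nu)-\Psi(1)\big]
=2\ab\sum_{l=0}^\infty\Big[\frac1{l+1}-\frac{l+a}{(l+a)^2+\nu^2}\Big],
\label{chi}
\end{equation}
where $\Psi$ is the digamma function.

Our impact factors are antisymmetric in every pair of gluons, so only odd $n$ occurs, and $a\ge1$. Every term of (\ref{chi}) is then non-negative. The sum vanishes only at $|n|=1$, $\nu=0$, and this single point of the continuum carries no weight in a normalizable state. Integrating over $k_3$ and adding the three pairs, we get
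\begin{equation}
\langle\Phi|H|\Phi\rangle=\tfrac32\langle\Phi|h_{12}|\Phi\rangle>0
\label{pos}
\end{equation}
for every non-zero antisymmetric $\Phi$. In this sector $H$ is thus non-negative and has no normalizable zero mode.

Let the target be a photon with the same virtuality as the probe, so that $\Phi_T=\Phi_\gamma\ne0$. The spectral theorem gives
\begin{equation}
{\cal G}(Y)\equiv\langle\Phi_\gamma|He^{-HY}|\Phi_\gamma\rangle
=\ab\int_0^\infty d\mu(E)\,E\,e^{-\ab EY},
\label{spec}
\end{equation}
where $\mu$ is a finite, non-zero, positive measure with no weight at $E=0$. Hence ${\cal G}(Y)>0$ for all $Y\ge0$, and its successive derivatives alternate in sign. The term of lowest order is (\ref{pos}), which contributes to $g_1$ at order $\alpha\as^8$. This establishes statement (ii).

Let $\epsilon$ be the lower end of the support of $\mu$. It is finite because $\mu\neq0$. It does not depend on $\as$, since the coupling enters both $H$ and $\Phi_\gamma$ only as an overall factor. For any $\delta>0$, restricting the integral in (\ref{spec}) to $E\le\epsilon+\delta$ gives the first of the inequalities
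\begin{equation}
c_\delta\,e^{-\ab(\epsilon+\delta)Y}\le{\cal G}(Y)\le{\cal G}(0)\,e^{-\ab\epsilon Y},
\qquad c_\delta>0,
\end{equation}
and the second is immediate. Together with (\ref{main}) they give statement (iii). Moreover $\int_0^\infty{\cal G}\,dY=\langle\Phi_\gamma|\Phi_\gamma\rangle$, so the resummed term is integrable at $x=0$, although its separate orders are not.

The fixed order result extends to a target of a different virtuality $P^2$. The coefficient $\langle\Phi_\gamma(Q^2)|H|\Phi_\gamma(P^2)\rangle$ is analytic in $Q^2>0$, because $Q^2$ enters only through energy denominators which do not vanish. For non-exceptional $P^2$ it is positive at $Q^2=P^2$, so its zeros are isolated. The $1/x$ term is therefore present in the deep inelastic region $Q^2\gg P^2$ as well.

We can now compare with the double logarithmic series. At any fixed order that series is a polynomial in $\ln(1/x)$, and at order $\as^8$ the new term exceeds it by a full power of $x$. After resummation, in the limit $\as\to0$ with $\ab Y$ fixed, the new term is of order $\as^8e^{Y}$, whereas (\ref{dl}) is of order $\exp[O(\sqrt{\as})\,Y]$. The two become comparable at
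\begin{equation}
\ln(1/x)\simeq8\ln(1/\as)\qquad(\as\to0),
\end{equation}
where $\as Y^2$ is still small. The change of behaviour thus takes place inside the domain of perturbation theory.

The value of $\epsilon$ can be related to published numerical solutions for the spectrum of (\ref{H}). The lowest level found for rotationally invariant states is that of Janik and Wosiek, $E=0.24717$ \cite{JW,DKKM}. It occurs with both symmetric and antisymmetric wave functions \cite{KOT}. On this evidence $\epsilon\ge0.24717$, with equality if $\Phi_\gamma$ overlaps the bottom of that band. We expect equality but have not proved it. It would give
\begin{equation}
g_1\sim-\,x^{-1+0.247\,\ab}
\end{equation}
up to logarithms, which is more singular than (\ref{dl}) for $\as\lesssim0.16$. Statements (i)--(iii) do not use this numerical input.

\section*{6. Summary and conclusions}

Helicity can be transmitted across a large rapidity interval without power suppression. The carrier is the $C$-even, odd signature state of three reggeized gluons. It decouples from products of dipoles, and first couples to the photon through states of four partons. Its coupling to a polarized quark is given by (\ref{rhoq}) and has a definite sign.

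As a result the singlet part of $g_1$ contains the contribution (\ref{main}). For a virtual photon target it begins with a non-zero term $\alpha\as^8/x$. For equal virtualities its leading logarithmic sum is negative and has intercept $1-\epsilon\ab$. At weak coupling this intercept replaces the double logarithmic one as the leading singularity. It has the same status as the BFKL intercept, being derived at fixed coupling and before screening sets in.

Several questions remain open.
\begin{itemize}
\item We have not calculated $\Phi_\gamma$ in full, and so give no numerical normalization. The high order of the effect suggests that the double logarithmic terms remain the more important ones at present energies.
\item The proof that $\Phi_\gamma\ne0$ uses a quark mass. It does not decide whether the effect survives for strictly massless quarks, or at leading twist.
\item For the nucleon we have derived (\ref{main}) and shown that both impact factors are non-zero, but we have not excluded an accidental zero of their overlap.
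\item The equality $\epsilon=0.24717$ is an expectation and has not been proved.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{KL} R. Kirschner and L.N. Lipatov, Nucl. Phys. {\bf B213} (1983) 122.
\bibitem{KW} J. Kwieci\'nski, {\it Theoretical issues of small $x$ physics}, talk at the UK Phenomenology Workshop on HERA Physics, Durham, 1995 (arXiv, February 1996).
\bibitem{BER} J. Bartels, B.I. Ermolaev and M.G. Ryskin, Z. Phys. {\bf C70} (1996) 273; Z. Phys. {\bf C72} (1996) 627.
\bibitem{KPS} Y.V. Kovchegov, D. Pitonyak and M.D. Sievert, JHEP {\bf 01} (2016) 072; F. Cougoulic, Y.V. Kovchegov, A. Tarasov and Y. Tawabutr, JHEP {\bf 07} (2022) 095.
\bibitem{BK} J. Borden and Y.V. Kovchegov, arXiv:2304.06161; arXiv:2508.00195.
\bibitem{EGT} B.I. Ermolaev, M. Greco and S.I. Troyan, arXiv:0905.2841.
\bibitem{ROA} M. Roa, arXiv:2611.25401.
\bibitem{REV} Y. Hatta, arXiv:2607.20761; P. Caucal and F. Salazar, arXiv:2610.26004; G.A. Chirilli, arXiv:2603.23428.
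\bibitem{WHITE} A.R. White, hep-th/9303053; hep-ph/9804207.
\bibitem{EWERZ} C. Ewerz, hep-ph/0306137.
\bibitem{KOT} J. Kota\'nski, hep-th/0603238.
\bibitem{KOCH} N.I. Kochelev et al., hep-ph/9911480.
\bibitem{CR} F.E. Close and R.G. Roberts, Phys. Lett. {\bf B336} (1994) 257.
\bibitem{BAD} B. Bade\l ek, hep-ph/0110355, and references therein.
\bibitem{SDO} J. Zhou, Phys. Rev. {\bf D89} (2014) 074050; D. Boer, M.G. Echevarria, P.J. Mulders and J. Zhou, Phys. Rev. Lett. {\bf 116} (2016) 122001.
\bibitem{BENIC} S. Beni\'c, D. Horvati\'c, B. \v Sari\'c and T. Uji, arXiv:2612.26089.
\bibitem{DMV} A. Dumitru, G.A. Miller and R. Venugopalan, arXiv:1808.02501; A. Dumitru, H. M\"antysaari and R. Paatelainen, arXiv:2106.12623.
\bibitem{BAL} I. Balitsky, Nucl. Phys. {\bf B463} (1996) 99.
\bibitem{SCH} S. Caron-Huot, JHEP {\bf 05} (2015) 093, arXiv:1309.6521.
\bibitem{BKP} J. Bartels, Nucl. Phys. {\bf B175} (1980) 365; J. Kwieci\'nski and M. Prasza\l owicz, Phys. Lett. {\bf B94} (1980) 413.
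\bibitem{CGV} S. Caron-Huot, E. Gardi and L. Vernazza, JHEP {\bf 06} (2017) 016.
\bibitem{IM} E. Iancu and Y. Mulian, arXiv:1809.05526; arXiv:2009.11930.
\bibitem{LB} G.P. Lepage and S.J. Brodsky, Phys. Rev. {\bf D22} (1980) 2157.
\bibitem{NZ} N.N. Nikolaev and B.G. Zakharov, Z. Phys. {\bf C49} (1991) 607.
\bibitem{AP} G. Altarelli and G. Parisi, Nucl. Phys. {\bf B126} (1977) 298.
\bibitem{LIP} L.N. Lipatov, Sov. Phys. JETP {\bf 63} (1986) 904.
\bibitem{JW} R.A. Janik and J. Wosiek, Phys. Rev. Lett. {\bf 82} (1999) 1092.
\bibitem{DKKM} S.E. Derkachov, G.P. Korchemsky, J. Kota\'nski and A.N. Manashov, Nucl. Phys. {\bf B645} (2002) 237.
\end{thebibliography}
\end{document}
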